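# A Short Proof of the Detection Boundary for Sparse Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Wu expressed the detection boundary of a sparse mixture in terms of the limit of its normalized log-likelihood ratio. We give a short, self-contained proof of their theorem. After a standard reduction to a single integral, the direct part is Fatou's lemma and the converse is dominated convergence. Neither Laplace's method nor large deviations theory is needed, and the direct part requires only a pointwise limit. The argument also covers arbitrary null distributions on the line. The original statement is false in two marginal situations. We give counterexamples for both and show that our corrections are sharp.

## 1 Introduction

In signal processing, genomics and astronomy, one often has to decide whether a few of many measurements carry a signal. The usual model is

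$$
H_0^{(n)}: Y_i\overset{\text{i.i.d.}}{\sim}Q_n
\quad\text{versus}\quad
H_1^{(n)}: Y_i\overset{\text{i.i.d.}}{\sim}(1-n^{-\beta})Q_n+n^{-\beta}G_n,\qquad 1\le i\le n. \tag{1}
$$

Here $Q_n$ describes the noise and $G_n$ the signal. The *detection boundary* is the value of $\beta$ at which reliable testing ceases to be possible.

### 1.1 Detection of sparse normal mixtures

For $Q_n=\mathcal N(0,1)$ and $G_n=\mathcal N(\sqrt{2r\log n},1)$, Ingster [6] and Donoho and Jin [5] found the boundary

$$
\beta^*(r)=\begin{cases}\frac12+r, & 0<r\le\frac14,\\ 1-(1-\sqrt r)_+^2, & r>\frac14.\end{cases} \tag{2}
$$

Donoho and Jin also showed that the higher criticism test attains it adaptively. Cai, Jeng and Jin [1] extended these results to unequal variances.

### 1.2 Detection of general sparse mixtures

Cai and Wu [2, Theorems 1 and 3] unified these results in one formula. Their proof estimates the Hellinger distance. It bounds this distance from below in two separate cases, and from above by a version of Laplace's method supported by a lemma on the possible limits of the log-likelihood ratio.

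Ditzhaus [3] relaxed their uniform convergence assumption. Kotekal [8] treated general sample spaces by combining their Hellinger approach with a large deviation principle, which he verifies in their setting for continuous limit functions. Ditzhaus and Janssen [4, Theorem 2.1] characterized detectability by two truncated moments of the likelihood ratio.

We keep the Hellinger reduction of [2] and replace the analysis that follows it. The boundary depends only on whether one integral tends to zero or to infinity, so the exponent of that integral is never needed. Below the boundary, the integrand tends to infinity on a fixed set of positive measure. Above it, the integrand lies under integrable functions that decrease to zero. These two observations prove the theorem for an arbitrary measurable limit function.

Two corrections to [2, Theorem 1] are unavoidable. Its one-sided converse omits an integrability condition that its proof uses, and its direct part can fail when the formula equals $\frac12$. Neither correction changes the principal case, in which the limit exists uniformly and the formula exceeds $\frac12$. All references to [2] are to the arXiv version of November 2012.

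### 1.3 Organization

Section 2 defines the fundamental limits and reduces them to an integral. Section 3 states the main results, and Section 4 gives a consequence for higher criticism. Sections 5 and 6 contain examples and discussion. The theorems are proved in Section 7, and the proof of the main theorem consists of Section 7.1 and the first proof of Section 7.2. The appendix proves the sharpness of the corrections and is not needed for Theorem 1.

### 1.4 Notations

We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $a_+=a\vee0$. The standard normal distribution function is $\Phi$, and $\bar\Phi=1-\Phi$. The $n$-fold product of $P$ is $P^n$, and $\mathsf{TV}$ is the total variation distance. Essential suprema refer to Lebesgue measure and equal $-\infty$ over a null set.

## 2 Fundamental limits and characterization

### 2.1 Fundamental limits of detection

The smallest sum of the two error probabilities in (1) is $1-V_n(\beta)$, where

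$$
V_n(\beta)=\mathsf{TV}\big(Q_n^n,\ ((1-n^{-\beta})Q_n+n^{-\beta}G_n)^n\big),\qquad \beta\ge0.
$$

Following [2], define

$$
\underline\beta^*=\sup\{\beta\ge0:V_n(\beta)\to1\},\qquad
\overline\beta^*=\inf\{\beta\ge0:V_n(\beta)\to0\},
$$

with $\underline\beta^*=0$ if the first set is empty. We write $\beta^*$ when the two agree. Throughout, $G_n\ll Q_n$ and

$$
L_n=\frac{dG_n}{dQ_n},\qquad \ell_n=\log L_n,\qquad T_n=\mathsf{TV}(G_n,Q_n).
$$

### 2.2 Reduction to an integral

**Lemma 1.** *Let $P\ll Q$, $x=\frac{dP}{dQ}-1$ and $J=n\,\mathbb E_Q[\,|x|\wedge x^2\,]$. Then*

$$
1-e^{-J/12}\le\mathsf{TV}(P^n,Q^n)\le\sqrt J .
$$

This lemma is not new. It combines the classical Hellinger inequalities [9] with an elementary comparison also found in [2, Lemma 4], and it is close to the criterion of [4]. We prove it in Section 7.1.

In problem (1) we have $x=n^{-\beta}(L_n-1)$, and we write $J_n$ for the corresponding value of $J$. Thus $V_n(\beta)\to1$ if $J_n\to\infty$, and $V_n(\beta)\to0$ if $J_n\to0$.

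## 3 Main results

### 3.1 Characterization of $\beta^*$ for Gaussian mixtures

Let $Q_n=\mathcal N(0,1)$ and let $\alpha:\mathbb R\to\mathbb R$ be measurable. Put

$$
\lambda_n(u)=\frac{\ell_n(u\sqrt{2\log n})}{\log n},\qquad
v(u)=1-u^2,\qquad
\psi=\alpha_++\Big(v\wedge\frac v2\Big),
$$

and

$$
\beta^\sharp=\operatorname*{ess\,sup}\psi,\qquad
\beta^+=\operatorname*{ess\,sup}_{\{\alpha>0\}}\psi. \tag{3}
$$

The function $v\wedge\frac v2=\frac12-u^2+\frac{u^2\wedge1}2$ has essential supremum $\frac12$. Therefore

$$
\beta^\sharp=\frac12\vee\beta^+=\frac12+0\vee\operatorname*{ess\,sup}_{u\in\mathbb R}\Big\{\alpha(u)-u^2+\frac{u^2\wedge1}{2}\Big\},
$$

which is the formula of Cai and Wu. We use a nondegeneracy condition and an integrability condition:

$$
\beta^+\ge\tfrac12\quad\text{or}\quad T_n=n^{-o(1)}; \tag{N}
$$

$$
\int_{|u|>1}e^{t(\alpha(u)-u^2)}\,du<\infty\quad\text{for some }t>0. \tag{I}
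$$

Condition (N) holds automatically when $\beta^\sharp>\frac12$.

**Theorem 1.**

1. *If $\liminf_n\lambda_n(u)\ge\alpha(u)$ for almost every $u$, then $\underline\beta^*\ge\beta^+$. If (N) also holds, then $\underline\beta^*\ge\beta^\sharp$.*
2. *If $\limsup_n\sup_u\{\lambda_n(u)-\alpha(u)\}\le0$ and (I) holds, then $\overline\beta^*\le\beta^\sharp$.*
3. *If $\lambda_n\to\alpha$ uniformly, then (I) holds automatically, and $\beta^*=\beta^\sharp$ under (N).*

The statement in [2] differs as follows. Its direct part assumes a uniform lower limit. In place of (N), it asks that $\alpha>0$ on a set of positive measure. Its converse omits (I). Section 5 shows that the last two features make it false.

The next result shows that the corrections lose nothing. In particular, parts (a) and (b) establish the original converse and the original boundary formula for every sequence for which they are true.

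**Proposition 1.** *Let $B_n=\{y:|y|>\sqrt{2\log n}\}$.*

(a) *Suppose $\limsup_n\sup_u\{\lambda_n(u)-\alpha(u)\}\le0$ and $\beta^\sharp<\infty$. Then $\overline\beta^*\le\beta^\sharp$ if and only if $G_n(B_n)\le n^{\beta^\sharp-1+o(1)}$.*

(b) *Suppose $\lambda_n\to\alpha$ uniformly. If (N) fails, then $\underline\beta^*<\frac12$. Hence $\beta^*=\beta^\sharp$ if and only if (N) holds.*

(c) *Suppose $\beta^+<\frac12$. If some sequence $\{G_n\}$ satisfies $\liminf_n\lambda_n\ge\alpha$ uniformly, then one such sequence has $\underline\beta^*<\frac12$.*

### 3.2 Non-Gaussian mixtures

Now let $Q_n$ be any distribution on $\mathbb R$, with quantile function $z_n$.

**Theorem 2.** *Suppose that, for a measurable $\gamma:\mathbb R_+\to\mathbb R$,*

$$
\sup_{s\ge\log_n2}\left|\frac{\ell_n(z_n(n^{-s}))\vee\ell_n(z_n(1-n^{-s}))}{\log n}-\gamma(s)\right|\to0.
$$

*Define $\beta^\sharp$ and $\beta^+$ by (3), with $\gamma$ in place of $\alpha$ and $v(s)=1-s$, so that*

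$$
\beta^\sharp=\frac12+0\vee\operatorname*{ess\,sup}_{s\ge0}\Big\{\gamma(s)-s+\frac{s\wedge1}2\Big\}.
$$

*Then $\underline\beta^*\ge\beta^+$ and $\overline\beta^*\le\beta^\sharp$. Moreover, $\beta^*=\beta^\sharp$ if and only if (N) holds.*

This is [2, Theorem 3], with (N) again replacing the positivity assumption.

## 4 Adaptive optimality of higher criticism

Return to $Q_n=\mathcal N(0,1)$, and let $\mathbb F_n$ be the empirical distribution function. For a fixed $\eta>0$, the higher criticism test rejects when

$$
\mathrm{HC}_n=\sqrt n\,\sup_y\frac{|\mathbb F_n(y)-\Phi(y)|}{\sqrt{\Phi(y)\bar\Phi(y)}}>\sqrt{2(1+\eta)\log\log n}.
$$

Fatou's lemma also gives a pointwise version of [2, Theorem 4].

**Theorem 3.** *If $\liminf_n\lambda_n\ge\alpha$ almost everywhere, then both error probabilities of this test vanish for every $\beta<\beta^+$.*

When $\lambda_n\to\alpha$ uniformly and $\beta^\sharp>\frac12$, this covers every $\beta<\beta^*$.

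## 5 Examples

### 5.1 The Ingster–Donoho–Jin boundary

For $G_n=\mathcal N(\sqrt{2r\log n},1)$ we have $\lambda_n(u)=\alpha(u)=2u\sqrt r-r$. The function $\psi$ is maximized at $u=2\sqrt r$ if $r\le\frac14$, and at $u=1\vee\sqrt r$ otherwise. Its maximum exceeds $\frac12$, so Theorem 1 gives (2).

### 5.2 The one-sided converse needs a tail condition

Take $G_n=\mathcal N(0,n^2)$. Then

$$
\lambda_n(u)=(1-n^{-2})u^2-1\le u^2-1\quad\text{for all }u.
$$

The choice $\alpha(u)=u^2-1$ gives $\beta^\sharp=\frac12$, so [2, Theorem 1] would imply $\overline\beta^*\le\frac12$. However, $nQ_n(B_n)\to0$ and $G_n(B_n)\to1$. Rejecting when some observation falls in $B_n$ therefore succeeds for every $\beta<1$.

The proof in [2] takes its integrability from a lemma that assumes two-sided convergence, which is not available here.

### 5.3 Positivity of $\alpha$ is not enough

Take $\alpha=\mathbf 1_{[2,3]}$ and $L_n(u\sqrt{2\log n})=n^{\alpha(u)}/Z_n$, where $Z_n$ is the normalizing constant. Then

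$$
0\le Z_n-1\le n\bar\Phi(2\sqrt{2\log n})\le n^{-3}.
$$

Hence $\lambda_n\to\alpha$ uniformly, $\alpha>0$ on an interval, and $\beta^\sharp=\frac12$. But $L_n\ge1/Z_n$ gives $T_n\le n^{-3}$. So $V_n(\beta)\le nT_n\to0$ for all $\beta\ge0$, and $\beta^*=0$.

A uniform null on $(0,1)$, with $L_n$ proportional to $n$ on $[n^{-9},n^{-4}]$ and to $1$ elsewhere, contradicts [2, Theorem 3] in the same way.

## 6 Discussions

The two terms in $v\wedge\frac v2$ have a direct meaning. Near $u\sqrt{2\log n}$, the null produces about $n^v$ observations and the signal adds about $n^{v+\alpha-\beta}$. The added count must be large, which requires $\beta<\alpha+v$. It must also exceed the null standard deviation $n^{v/2}$, which requires $\beta<\alpha+\frac v2$. These are the two exponents in the direct part below.

The converse cannot be made pointwise. Let $G_n$ be the equal mixture of $\mathcal N(0,1)$ and the uniform law on $[n^{-2},2n^{-2}]$. Then $\lambda_n\to0$ pointwise, yet looking for an observation in that interval succeeds for every $\beta<1$.

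Counterparts of our two conditions occur in later work. The lower bound in [8, Theorem 2] uses only positive values of the normalized log-likelihood ratio, as $\beta^+$ does, and both [3] and [8] impose tail conditions. We do not address the behavior at $\beta=\beta^*$, for which see [4], or the exact Hellinger exponent of [2, Theorem 2].

## 7 Proofs

### 7.1 Auxiliary result

*Proof of Lemma 1.* Let $\rho=\mathbb E_Q\sqrt{1+x}\in[0,1]$. Since $\mathbb E_Qx=0$,

$$
2(1-\rho)=\mathbb E_Q(\sqrt{1+x}-1)^2=\mathbb E_Q\frac{x^2}{(1+\sqrt{1+x})^2}.
$$

For $x\ge-1$, the denominator lies between $1\vee|x|$ and $6(1\vee|x|)$. Hence $J/6\le2n(1-\rho)\le J$.

The ratio $R=dP^n/dQ^n$ satisfies $\mathbb E\sqrt R=\rho^n$ under $Q^n$. Therefore

$$
1-\mathsf{TV}(P^n,Q^n)=\mathbb E[R\wedge1]\le\rho^n\le e^{-J/12}.
$$

By the Cauchy–Schwarz inequality,

$$
\mathsf{TV}(P^n,Q^n)=\tfrac12\mathbb E\big[|\sqrt R-1|(\sqrt R+1)\big]\le\sqrt{1-\rho^{2n}}\le\sqrt{2n(1-\rho)}\le\sqrt J.\qquad\square
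$$

### 7.2 Proofs for Section 3

*Proof of Theorem 1.* For measurable $f\ge0$, the substitution $y=u\sqrt{2\log n}$ gives

$$
n\,\mathbb E_{Q_n}f(L_n)=\int m_n\,f(n^{\lambda_n})\,du,\qquad m_n=\sqrt{\tfrac{\log n}{\pi}}\;n^{v}. \tag{4}
$$

In particular, $J_n=\int j_n\,du$, where

$$
j_n=(m_n|x_n|)\wedge(m_nx_n^2),\qquad x_n=n^{-\beta}(n^{\lambda_n}-1).
$$

*(Direct part)* Let $\beta<\beta^+$, so that $\{\alpha>0,\ \psi>\beta\}$ has positive measure. At almost every point of this set, $x_n\ge n^{\alpha-\beta-o(1)}$, and so

$$
j_n\ge n^{\alpha+v-\beta-o(1)}\wedge n^{2(\alpha+v/2-\beta)-o(1)}\to\infty.
$$

Fatou's lemma gives $J_n\to\infty$.

If $T_n=n^{-o(1)}$, then $J_n\to\infty$ for all $\beta<\frac12$ as well. Indeed, keeping only the event $\{L_n<1\}$ and using Jensen's inequality,

$$
J_n\ge n^{1-2\beta}\,\mathbb E_{Q_n}(1-L_n)_+^2\ge n^{1-2\beta}T_n^2.
$$

Thus under (N), $V_n(\beta)\to1$ for all $\beta<\frac12\vee\beta^+=\beta^\sharp$.

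*(Converse part)* Let $\beta>\beta^\sharp+3\delta$ with $\delta>0$. For all large $n$, at every point,

$$
m_n\le n^{v+\delta},\qquad |x_n|\le n^{\alpha_+-\beta+\delta}. \tag{5}
$$

Use the first term of $j_n$ where $v<0$ and the second where $v\ge0$. Since $\psi<\beta$ almost everywhere, this gives

$$
j_n\le n^{\psi-\beta+2\delta}\vee n^{2(\psi-\beta)+3\delta}\le n^{\psi-\beta+3\delta}\quad\text{a.e.} \tag{6}
$$

The last exponent is negative, so the right side decreases to zero as $n$ grows. It is also integrable once $\log n\ge t$. It is at most $1$ on $[-1,1]$, and outside this interval (I) applies because $e^{t\psi}\le e^t(e^{t(\alpha-u^2)}+e^{-tu^2})$. Dominated convergence gives $J_n\to0$.

*(Uniform convergence)* Choose $N\ge2$ with $\lambda_N\ge\alpha-1$ everywhere. Taking $f(L)=L$ in (4),

$$
N=\int m_NN^{\lambda_N}\,du\ge\sqrt{\tfrac{\log N}{\pi}}\int N^{\alpha(u)-u^2}\,du. \tag{7}
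$$

So (I) holds with $t=\log N$. Under (N), we have now shown that $V_n(\beta)\to1$ for every $\beta<\beta^\sharp$ and $V_n(\beta)\to0$ for every $\beta>\beta^\sharp$. Hence $\beta^*=\beta^\sharp$. $\square$

*Proof of Theorem 2.* Let $\lambda_n^{(1)}(s)$ and $\lambda_n^{(2)}(s)$ be the larger and the smaller of $\ell_n(z_n(n^{-s}))/\log n$ and $\ell_n(z_n(1-n^{-s}))/\log n$.

If $p$ is uniform on $(0,1)$, then $z_n(p)\sim Q_n$. Split $(0,1)$ at $\frac12$, and substitute $p=n^{-s}$ and $p=1-n^{-s}$ on the two halves. This gives

$$
n\,\mathbb E_{Q_n}f(L_n)=\sum_{k=1}^2\int_0^\infty m_n\,f\big(n^{\lambda_n^{(k)}}\big)\,ds,\qquad
m_n=n^{v}\log n\cdot\mathbf 1_{\{s\ge\log_n2\}}.
$$

This is (4) on two copies of the half-line, with $\alpha=\gamma$ and $v=1-s$.

On the first copy, $m_n=n^{v+o(1)}$ and $\lambda_n^{(1)}\to\gamma$ at each $s>0$. These are the only facts the Fatou step uses. The bound $J_n\ge n^{1-2\beta}T_n^2$ holds for any null distribution.

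On both copies, (5) holds wherever $m_n>0$, and therefore (6) holds. As in (7), for some $N\ge2$,

$$
N\ge\int_1^\infty m_NN^{\lambda_N^{(1)}}ds\ge\log N\int_1^\infty N^{\gamma(s)-s}\,ds.
$$

So the bound in (6) is integrable for $n\ge N$, and dominated convergence applies.

Finally, the necessity of (N) follows from the proof of Proposition 1(b), which uses only (4)–(6) and this integrability. $\square$

### 7.3 Proof of Theorem 3

Under the null, $\mathrm{HC}_n/\sqrt{2\log\log n}\to1$ in probability [7; 10, Chapter 16]. So the Type-I error vanishes. For the Type-II error we examine a single threshold, as in [5].

Let $\beta<\beta^+$. For some $\delta>0$, the set $\{\alpha>3\delta,\ \psi>\beta+3\delta\}$ has positive measure. After reflecting the data if necessary, it meets an interval $[a,b]\subset(0,\infty)$ with $b^2-a^2\le\delta$ in a set $E$ of positive measure. Put $w=1-a^2$ and $\kappa=w\vee(\beta+w_+/2)$. On $E$ we have $v\ge w-\delta$ and $\alpha+v=\psi+v_+/2$, so $\alpha+v>\kappa+2\delta$.

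Let $A_n=(a\sqrt{2\log n},\infty)$ and $M=nQ_n(A_n)\le n^w$. By Fatou's lemma,

$$
n^{-\kappa-2\delta}\cdot nG_n(A_n)\ge n^{-\kappa-2\delta}\int_Em_nn^{\lambda_n}\,du\to\infty.
$$

Hence, for large $n$,

$$
\Delta:=n^{-\beta}\big(nG_n(A_n)-M\big)\ge n^{2\delta+w_+/2}\ge n^{2\delta}(1\vee\sqrt M).
$$

Under the alternative, the number $K$ of observations in $A_n$ has mean $M+\Delta$ and variance at most $M+\Delta=o(\Delta^2)$. By Chebyshev's inequality, with probability tending to one,

$$
\mathrm{HC}_n\ge\frac{K-M}{\sqrt M}\ge\frac{n^{2\delta}}2.\qquad\square
$$

## Appendix: Proof of Proposition 1

**(a)** Assume the bound on $G_n(B_n)$, and let $\beta>\beta^\sharp$. By (6) and bounded convergence, $\int_{|u|\le1}j_n\,du\to0$. Also,

$$
\int_{|u|>1}j_n\,du\le\int_{|u|>1}m_n|x_n|\,du\le n^{1-\beta}G_n(B_n)+nQ_n(B_n)\to0.
$$

Thus $\overline\beta^*\le\beta^\sharp$.

Conversely, suppose $V_n(\beta)\to0$. Under the null, the probability that some observation falls in $B_n$ vanishes, so it also vanishes under the alternative. This forces $n^{1-\beta}G_n(B_n)\to0$. If $\overline\beta^*\le\beta^\sharp$, then for every $\delta>0$ this applies to some $\beta<\beta^\sharp+\delta$, which gives the stated bound.

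**(b)** If (N) fails, then $\beta^+<\frac12$, and for some $c\in(0,1)$ we have $T_n\le n^{-c}$ along a subsequence. Let $\beta>\beta_0:=\beta^+\vee\frac{1-c}2$, and take $\delta>0$ small.

On $\{\alpha>0\}$ we have $\psi-\beta+3\delta<0$ almost everywhere. So (6) and dominated convergence give $\int_{\{\alpha>0\}}j_n\to0$.

On $\{\alpha\le0\}$, (5) gives $|x_n|\le n^{\delta-\beta}$. By (4),

$$
\int_{\{\alpha\le0\}}j_n\le n^{\delta-\beta}\int m_n|x_n|=2n^{1-2\beta+\delta}T_n,
$$

which tends to zero along the subsequence. Hence $V_n(\beta)\not\to1$ for any $\beta>\beta_0$, and $\underline\beta^*\le\beta_0<\frac12$.

**(c)** The uniform lower limit implies (I), by (7). Fix $b\in(\beta^+,\frac12)$. Almost everywhere on $\{\alpha>0\}$ we have $\alpha+v=\psi+v_+/2<b+\frac12$. Together with (I), this shows that $\int_{\{\alpha>0\}}n^{\alpha+v-b-1/2}\,du$ is bounded for large $n$.

For such $n$, define $L_n(u\sqrt{2\log n})=n^{\alpha_+(u)}/Z_n$. The normalizing constant satisfies

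$$
0\le Z_n-1\le\frac1n\int_{\{\alpha>0\}}m_nn^\alpha\,du=O\big(n^{b-1/2}\sqrt{\log n}\big).
$$

Thus $\lambda_n\to\alpha_+\ge\alpha$ uniformly. Moreover $T_n\le Z_n-1$, since $L_n\ge1/Z_n$. Replacing $\alpha$ by $\alpha_+$ leaves $\beta^+$ unchanged, so (N) fails, and (b) gives $\underline\beta^*<\frac12$. $\square$
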